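\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\one}{\mathbf{1}}

\title{Tight Bounds for Sketching Trimmed Statistics\\ and Symmetric Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to factors polylogarithmic in $n$, the one-pass turnstile space complexity of $(1\pm\eps)$-approximating the $F_p$ moment of the $k$ largest coordinates of $\bx\in\Z^n$. Let $a_k$ be the $k$-th largest magnitude, and suppose $\|\bx_{-k}\|_2^2\le Rka_k^2$ with $1\le R\le n/k$. For all $p>0$, all $k$, and all $\eps$ below a constant, the complexity is
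\[
\widetilde\Theta\bigl(\min\{n,\ \eps^{-2}R\,k^{\max\{0,1-2/p\}}\}\bigr).
\]
The case $R=n/k$ covers every vector. For $p\le2$, the sketch of Lin, Nguyen, and Woodruff (PODS '26) has size about $R\eps^{-9}$.
For $p<1$ and unrestricted inputs we obtain the exact order $\Theta(\min\{n,n/(k\eps^2)\}\log n)$, and for $p=1$ we come within a factor $\log\log(n/k)$ of it. We also give a near-optimal sketch for the trimmed-$k$ moment that needs no hypothesis on $\bx$. Finally, we characterize the space complexity of every symmetric norm at every such accuracy. This removes the $\poly(1/\eps)$ gap in the characterization of B{\l}asiok, Braverman, Chestnut, Krauthgamer, and Yang (STOC '17).
\end{abstract}

\section{Introduction}

A turnstile stream presents a vector $\bx\in\Z^n$ as a sequence of increments and decrements. An algorithm must answer a question about $\bx$ from a summary that is much smaller than $\bx$. The best understood question is the moment $F_p=\sum_i|x_i|^p$. Work beginning with Alon, Matias, and Szegedy~\cite{AMS} has determined how its cost depends on both the dimension and the accuracy. Up to logarithms, it is $\eps^{-2}$ for $p\le2$ and $\eps^{-2}n^{1-2/p}$ for $p>2$; see~\cite{KNW,IW,LW}.

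Statistics defined through ranks are less well understood. Let $a_1\ge\dots\ge a_n$ be the magnitudes of the coordinates. The \emph{top-$k$ moment} and the \emph{trimmed-$k$ moment} are
\[
T_k=\sum_{i\le k}a_i^p,\qquad W_k=\sum_{k<i\le n-k}a_i^p .
\]
For $p=1$, the first is the Ky Fan $k$-norm of $\bx$. Lin, Nguyen, and Woodruff~\cite{LNW} studied both under the promise
\begin{equation}\label{eq:promise}
\|\bx_{-k}\|_2^2\le R\cdot ka_k^2,
\end{equation}
where $\|\bx_{-k}\|_2^2=\sum_{i>k}a_i^2$. Their main theorem approximates $T_k$, for $p\le2$ and $R=(\log n/\eps)^c$, using Count-Sketch tables with $R(\log n/\eps)^9$ buckets. They outline refinements that lower the exponent of $1/\eps$ by three. Their lower bound is of order $R/\eps^2$. The general results of B{\l}asiok et al.~\cite{BBCKY} on symmetric norms likewise leave a gap of $\poly(\log n/\eps)$. This leads to the following question.
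\begin{quote}
\emph{How much space do trimmed statistics require, as a joint function of the dimension, the rank, the tail, and the accuracy?}
\end{quote}
We answer it up to polylogarithmic factors in $n$, and in several regimes up to a constant.

\subsection{Our Contributions}
All our algorithms are linear sketches. All our lower bounds hold for arbitrary one-pass turnstile algorithms and for $\eps$ below a constant. We write $y_+=\max\{y,0\}$.

\paragraph{The top-$k$ moment for all parameters.}
Under~\eqref{eq:promise}, for every $p>0$, $k\in[n]$ and $1\le R\le n/k$, the space needed to approximate $T_k$ within $1\pm\eps$ is
\[
\min\bigl\{n,\ \eps^{-2}R\,k^{(1-2/p)_+}\bigr\}
\]
up to a factor $O(\log^5n)$ (Theorems~\ref{thm:topk} and~\ref{thm:lb}). Every vector satisfies~\eqref{eq:promise} with $R=n/k$. So without any promise the complexity is $\widetilde\Theta(\min\{n,\eps^{-2}n/k^{\min\{1,2/p\}}\})$.

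\paragraph{Sharp logarithmic factors.}
For unrestricted inputs and $p<2$, a second sketch uses $O(\eps^{-2}(n/k)\Lambda_p\log n)$ bits (Theorem~\ref{thm:sharp}), where
\begin{equation}\label{eq:Lambda}
\Lambda_p=\begin{cases}1,&0<p<1,\\ \log\log(4n/k),&p=1,\\ \log^{p-1}(4n/k),&1<p<2.\end{cases}
\end{equation}
Our lower bound is $\Omega(\min\{n,\eps^{-2}n/k\}\log n)$. The complexity is therefore known up to a constant for $p<1$ and all $k$. It is also known up to a constant for $p\le2$ and $k=\Theta(n)$.

\paragraph{The trimmed moment without a promise.}
We estimate $W_k$ with the error allowed in~\cite{LNW}, for every $\bx$, in $O(\eps^{-2}(n/k)^{(1-2/p)_+}\log^5n)$ bits (Theorem~\ref{thm:trim}). For $k\le n/3$ this is optimal up to $O(\log^4 n)$. For $p>2$ it improves the bound of~\cite{LNW} by a factor $k^{1-2/p}$, in addition to the gain in $\eps$.

\paragraph{Every symmetric norm at every accuracy.}
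A norm $\ell$ on $\R^n$ is \emph{symmetric} if it is invariant under permutations and sign changes. Let $\varphi(m)$ be the norm of a vector with $m$ ones and $n-m$ zeros, and define
\begin{equation}\label{eq:Gamma}
\Gamma_\eps(\ell)=\max_{1\le m\le u\le n}\ \min\Bigl\{u,\ \frac{u\,\varphi(m)^2}{\eps^2\,m\,\varphi(u)^2}\Bigr\}.
\end{equation}
Approximating $\ell(\bx)$ within $1\pm\eps$ takes $\Omega(\Gamma_\eps(\ell))$ and $O(\Gamma_\eps(\ell)\log^8n)$ bits (Theorems~\ref{thm:norm} and~\ref{thm:lb}). The dependence on $\eps$ need not be quadratic. For $\ell=\max\{\ell_\infty,\ell_1/\sqrt n\}$, formula~\eqref{eq:Gamma} gives $\Theta(\min\{n,\sqrt n/\eps\})$.

\paragraph{What remains open.}
We do not know whether the factor $\Lambda_p$ is necessary for $1\le p<2$, and we do not determine the logarithms in the other bounds. Our lower bounds are for one pass. The top-$k$ lower bound of~\cite{LNW} is weaker by a factor $\log n$ and needs $\eps>k^{-1/2}$, but it allows a constant number of passes.

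\subsection{Extended Related Work}
Table~\ref{tab} compares the bounds. B{\l}asiok et al.~\cite{BBCKY} showed that a symmetric norm needs $\Omega(\mathrm{mmc}(\ell)^2)$ and $\mathrm{mmc}(\ell)^2\,\poly(\log n/\eps)$ bits, where $\mathrm{mmc}$ is their maximum modulus of concentration. They applied this to the Ky Fan norm. Woodruff and Zhou~\cite{WZ} estimate the residual $\sum_{i>k}a_i^p$ with additive error $\eps\sum_{i>(1-\eps)k}a_i^p$ in $\poly(\log n/\eps)$ space. These works and~\cite{LNW} all count the coordinates in narrow level sets, following Indyk and Woodruff~\cite{IW}.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Problem&Previous upper bound&New upper bound&New lower bound\\\hline
$T_k$, $p\le2$, under~\eqref{eq:promise}&$R\cdot P$ \cite{LNW}&$\eps^{-2}R\log^5n$&$\eps^{-2}R\log n$\\
$T_k$, $p=1$&$(n/k)\cdot P$ \cite{BBCKY}&$\eps^{-2}(n/k)\Lambda_1\log n$&$\eps^{-2}(n/k)\log n$\\
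$W_k$, $p\le2$&$P$, with promise \cite{LNW}&$\eps^{-2}\log^5n$&$\eps^{-2}\log n$\\
$W_k$, $p>2$&$n^{1-2/p}P$, with promise \cite{LNW}&$\eps^{-2}(n/k)^{1-2/p}\log^5n$&$\eps^{-2}(n/k)^{1-2/p}\log n$\\
Symmetric $\ell$&$\mathrm{mmc}(\ell)^2\cdot P$ \cite{BBCKY}&$\Gamma_\eps(\ell)\log^8n$&$\Gamma_\eps(\ell)$\\\hline
\end{tabular}
\caption{Space in bits, with $P=\poly(\log n/\eps)$ and $k\le n/3$. All bounds are capped at $n\log n$.}
\label{tab}
\end{table}

Several of our ingredients are known. Our first sketch has the recursive structure of Braverman and Ostrovsky~\cite{BO}. Measuring different coordinates with different precision is the idea of Andoni, Krauthgamer, and Onak~\cite{AKO}. Telescoping over precisions is the multilevel Monte Carlo method~\cite{Giles}. Woodruff, Xie, and Zhou~\cite{WXZ} recently used it to obtain $\eps^{-2}$ dependence for $\ell_p$ norms, in distributed protocols and in streams. The variational formula we use for $T_k$ is standard~\cite{OT}. Our contribution on the algorithmic side is a one-sided multilevel estimator whose error depends only on the top $k$ coordinates, together with the tree sketch of Section~\ref{sec:sharp}.

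In our lower bound, a referee amplifies a planted location, as in Li and Woodruff~\cite{LW}, and removes larger scales, as in Kane, Nelson, and Woodruff~\cite{KNW}. Planting an extremal vector in flat noise follows~\cite{BBCKY}. Testing correlations with limited communication was studied in~\cite{HLPS}, and by means of reverse hypercontractivity in~\cite{ST}.

\subsection{Road Map}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} explains the ideas. Section~\ref{sec:topk} treats the top-$k$ moment, and Section~\ref{sec:sharp} sharpens the logarithms for $p<2$. Section~\ref{sec:trim} treats the trimmed moment and Section~\ref{sec:norm} treats symmetric norms. Section~\ref{sec:lb} proves the lower bounds.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We set $a_i=0$ for $i>n$ and fix one ordering among ties. The exponent $p>0$ is a constant. (For $p=0$ the top-$k$ moment is just $\min\{k,F_0\}$.) The notations $O(\cdot)$ and $\lesssim$ may hide factors depending on $p$, and $\widetilde\Theta$ hides powers of $\log n$. Logarithms are base two. ``With high probability'' (w.h.p.) means with probability $1-n^{-c}$, for a constant $c$ that we may choose.

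\paragraph{Turnstile streaming model.}
Updates have the form $x_i\leftarrow x_i\pm1$. The stream length and the bound $M$ on $\|\bx\|_\infty$ are $\poly(n)$. In lower bounds they are sufficiently large polynomials. Storing $\bx$ takes $O(n\log n)$ bits, so in upper bounds we may assume $\eps\ge1/n$. Our space bounds include all random seeds. Queries take polynomial time.

\paragraph{Count-Sketch with one-sided error.}
We use a variant of Count-Sketch~\cite{CCF} that never overestimates and does not need to know its own error. When $\sigma=0$, read $\min\{1,y^2/\sigma^2\}$ as $\one[y\ne0]$.

\begin{lemma}\label{lem:cs}
For every $B\ge1$ there is a linear sketch of $y\in\Z^n$ with $O(B\log n)$ counters that outputs numbers $L_i\ge0$ with the following property. If $\sigma\ge0$ and $\sum_i\min\{1,y_i^2/\sigma^2\}\le6B$, then w.h.p.\ $|y_i|-\sigma\le L_i\le|y_i|$ for all $i$.
\end{lemma}
\begin{proof}
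Use $24m$ independent rows, with $m=\Theta(\log n)$. Each row has at least $576B$ buckets, a pairwise independent hash function, and $4$-wise independent signs. A row estimates $y_i$ by $y_i+Z$.

The probability that $i$ collides with a coordinate of magnitude above $\sigma$ is at most $1/96$. The other coordinates contribute variance at most $\sigma^2/96$. Hence $\Pr[|Z|>\sigma]\le1/48$.

Given the hash function, $\E Z=0$ and $\E Z^4\le3(\E Z^2)^2$. H\"older's inequality gives $(\E|Z|)^2\ge\E Z^2/3$. Also $(\E|Z|/2)^2=(\E Z_+)^2\le\Pr[Z>0]\,\E Z^2$. So $\Pr[Z\ge0]\ge1/12$, and likewise $\Pr[Z\le0]\ge1/12$.

Consider the interval between the $m$-th smallest and the $m$-th largest row estimate. By Chernoff bounds, w.h.p.\ it contains $y_i$ and lies in $[y_i-\sigma,y_i+\sigma]$. Let $L_i$ be its distance from $0$.
\end{proof}

\section{Technical Overview}\label{sec:overview}

Consider $p=1$, with the top $k$ magnitudes all close to $1$. A level-set algorithm samples about $\eps^{-2}$ of them and measures each to precision $\eps$. This already costs $R\eps^{-4}$. The waste comes from measuring \emph{all} the samples precisely. A table with $B$ buckets, run at sampling rate $2^{-j}$, has error about $\sqrt{Rk/(2^jB)}$. We use each level only to correct the error of the previous one. The correction at a level has variance about $2^j\cdot k\cdot Rk/(2^jB)=k^2R/B$, whatever the level. So $B\approx R/\eps^2$ suffices.

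The difficulty is that the coordinates to be summed are defined by their rank. We use
\[
T_k=\min_{\tau\ge0}\Bigl(k\tau^p+\sum_i(|x_i|^p-\tau^p)_+\Bigr).
\]
For $\tau<a_k$, the sum may involve far more than $k$ coordinates, and its estimate may have large variance. We therefore build the estimator from \emph{lower bounds} on the $|x_i|$ that increase from level to level. Every coordinate then contributes a nonnegative amount. Coordinates outside the top $k$ can only raise the objective, and at $\tau=a_k$ they contribute nothing. They thus drop out of the analysis of the minimum. As a function of $k$, the resulting estimate is concave. For $p=1$ its increments form a vector that can replace $\bx$ in any symmetric norm.

To avoid the logarithms of Count-Sketch, Section~\ref{sec:sharp} does not identify large coordinates at all. It adds up the coordinates, with random signs, along a random binary tree. Small coordinates cancel, while the $p$-th powers of large ones are nearly preserved. After $O(\log(2n/k))$ rounds, an ordinary $F_p$ sketch is accurate enough. The change caused by each round is estimated by sampling nodes.

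All lower bounds come from one game. Several players insert random sign vectors, which are slightly biased on a hidden block. A referee adds a large value on that block, so that the bias changes the statistic by a factor $1\pm\Omega(\eps)$. We bound the divergence \emph{from the unbiased distribution to the biased one}. In this direction earlier messages are independent of the hidden block, so the contributions of the players add up.

\section{$F_p$ Moment of the Top-$k$ Frequencies}\label{sec:topk}

\begin{theorem}\label{thm:topk}
Let $p>0$, $k\in[n]$, $R\ge1$ and $\eps\in(0,1)$. There is a linear sketch of
\[
O\bigl(\eps^{-2}R\,k^{(1-2/p)_+}\log^5n\bigr)
\]
bits that, for every $\bx$ satisfying~\eqref{eq:promise}, w.h.p.\ returns a $(1\pm\eps)$-approximation of $T_k$.
\end{theorem}

The sketch is Algorithm~\ref{alg:multi}. Its only parameter is an integer $B\ge C\log n$, for a large constant $C$. It has $O(B\log^3n)$ counters, so it takes $O(B\log^4n)$ bits. An update takes $O(\log^3n)$ word operations.

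\begin{algorithm}[h]
\caption{Multilevel-Sketch($B$)}\label{alg:multi}
Let $J\ge0$ be least with $2^JB\ge n$. Keep an odd number $\Theta(\log n)$ of independent copies of the following.
\begin{enumerate}
\item For each $0\le j<J$ independently, draw $d$-wise independent signs $(\xi_{i,j})_{i\in[n]}$, where $d=\Theta(\log n)$ and $d\le B$. Set $S_0=[n]$ and $S_{j+1}=\{i\in S_j:\xi_{i,j}=1\}$.
\item For each $0\le j\le J$, keep an independent sketch from Lemma~\ref{lem:cs} of $\bx$ restricted to $S_j$.
\item At query time set $L_{i,-1}=0$. For $i\in S_j$, let $L_{i,j}$ be the larger of $L_{i,j-1}$ and the output of the $j$-th sketch for $i$.
\end{enumerate}
\end{algorithm}

Throughout, let
\[
t_j=2^jB,\qquad \sigma_j^2=\|\bx_{-t_j}\|_2^2/t_j .
\]
Note that $\sigma_J=0$.

\begin{lemma}\label{lem:prec}
W.h.p., $(|x_i|-\sigma_j)_+\le L_{i,j}\le|x_i|$ for all $j$ and all $i\in S_j$.
\end{lemma}
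\begin{proof}
We have $\sum_{i\in[n]}\min\{1,x_i^2/\sigma_j^2\}\le2t_j$, by treating the top $t_j$ coordinates and the rest separately. So $X=\sum_{i\in S_j}\min\{1,x_i^2/\sigma_j^2\}$ is a sum of $d$-wise independent variables in $[0,1]$, with $\E X\le2B$. Expand $X^d$ one factor at a time. Each index either repeats an earlier one or is new, which gives $\E X^d\le(2B+d)^d$. Hence $\Pr[X>6B]\le2^{-d}$, and Lemma~\ref{lem:cs} applies at every level.
\end{proof}

For $Q\subseteq[n]$ and a nondecreasing function $f$ with $f(0)=0$, define
\[
\widehat F_Q(f)=\sum_{i\in Q}\ \sum_{j:\,i\in S_j}2^j\bigl(f(L_{i,j})-f(L_{i,j-1})\bigr).
\]
Let $\widetilde F_Q(f)$ be the median of $\widehat F_Q(f)$ over the copies. All summands are nonnegative, so
\begin{equation}\label{eq:mono}
\widetilde F_{[n]}(f)\ge\widetilde F_Q(f).
\end{equation}
The algorithm only evaluates $\widetilde F_{[n]}$. Other sets $Q$ appear in the analysis.

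\begin{lemma}\label{lem:var}
Fix $Q$ and $f$, and let $\Delta_{i,j}=f(|x_i|)-f((|x_i|-\sigma_j)_+)$. W.h.p.,
\[
\Bigl|\widetilde F_Q(f)-\sum_{i\in Q}f(|x_i|)\Bigr|\le4\sqrt{V},\qquad\text{where } V=\sum_{j<J}2^j\sum_{i\in Q}\Delta_{i,j}^2 .
\]
\end{lemma}
\begin{proof}
Consider one copy. For $i\in S_j$ let $r_{i,j}=f(|x_i|)-f(L_{i,j})$. On the event of Lemma~\ref{lem:prec}, $0\le r_{i,j}\le\Delta_{i,j}$, and in particular $r_{i,J}=0$. We have
\[
2^{j+1}\one[i\in S_{j+1}]-2^j\one[i\in S_j]=2^j\xi_{i,j}\one[i\in S_j].
\]
So on that event, summation by parts gives
\[
\widehat F_Q(f)-\sum_{i\in Q}f(|x_i|)=\sum_{j<J}2^j\sum_{i\in Q\cap S_j}\xi_{i,j}\,r_{i,j}.
\]
On the right, replace $r_{i,j}$ by $0$ whenever it lies outside $[0,\Delta_{i,j}]$. This changes nothing on the event. The set $S_j$ and the numbers $r_{i,j}$ are independent of all signs at levels $j$ and above. Hence the terms of the modified sum are orthogonal, and its second moment is at most $\sum_j4^j\sum_{i\in Q}2^{-j}\Delta_{i,j}^2=V$. By Chebyshev's inequality, one copy has error at most $4\sqrt V$ with probability at least $7/8$. The median therefore does so w.h.p.
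\end{proof}

Let $f_\tau(v)=(v^p-\tau^p)_+$. Our estimator is
\begin{equation}\label{eq:est}
\widehat T_k=\min_{\tau\in\{0,1,\dots,M\}}\bigl(k\tau^p+\widetilde F_{[n]}(f_\tau)\bigr).
\end{equation}

\begin{lemma}\label{lem:topk}
W.h.p., for all $k\in[n]$,
\[
|\widehat T_k-T_k|\le4\sqrt{V_k},\qquad\text{where } V_k=\sum_{j<J}2^j\sum_{i\le k}\bigl(a_i^p-(a_i-\sigma_j)_+^p\bigr)^2 .
\]
\end{lemma}
\begin{proof}
Let $Q$ be the set of the top $k$ coordinates. The map $y\mapsto(y-\tau^p)_+$ is $1$-Lipschitz, so the quantity $V$ of Lemma~\ref{lem:var} for $(Q,f_\tau)$ is at most $V_k$. Take a union bound over the polynomially many pairs $(k,\tau)$. By~\eqref{eq:mono}, for every $\tau$,
\[
k\tau^p+\widetilde F_{[n]}(f_\tau)\ge k\tau^p+\widetilde F_Q(f_\tau)\ge\sum_{i\le k}\max\{a_i,\tau\}^p-4\sqrt{V_k}\ge T_k-4\sqrt{V_k}.
\]
Now take $\tau=a_k$. Every $i\notin Q$ has $L_{i,j}\le|x_i|\le\tau$ in every copy. So $\widetilde F_{[n]}(f_\tau)=\widetilde F_Q(f_\tau)$, and the objective is at most $T_k+4\sqrt{V_k}$.
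\end{proof}

It remains to bound the contribution of one level to $V_k$.

\begin{lemma}\label{lem:level}
Let $t\ge1$ be an integer, $\sigma^2=\|\bx_{-t}\|_2^2/t$, and $U=t\sum_{i\le k}(a_i^p-(a_i-\sigma)_+^p)^2$.
\begin{enumerate}
\item[(a)] If $p\le2$ and~\eqref{eq:promise} holds with some $R\ge0$, then $U\lesssim(1+R)T_k^2$.
\item[(b)] If $p>2$, then $U\lesssim\|\bx\|_2^2\sum_{i\le k}a_i^{2p-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Omit the terms with $a_i=0$. For $a>0$ we have $a^p-(a-\sigma)_+^p\le\max\{1,p\}\,a^{p-1}\min\{a,\sigma\}$. Hence
\[
U\lesssim t\sum_{i\le k}a_i^{2p-2}\min\{a_i^2,\sigma^2\},
\]
which gives (b).

For (a), put $\beta=(T_k/t)^{1/p}$. If $t<k$, then $a_t\le\beta$, so $\sum_{t<i\le k}a_i^2\le\beta^{2-p}T_k=t\beta^2$. Thus in all cases $\sigma^2\le\beta^2+\|\bx_{-k}\|_2^2/t$. Using $\min\{a^2,\beta^2\}\le a^{2-p}\beta^p$, we get
\[
U\lesssim t\beta^pT_k+\|\bx_{-k}\|_2^2\sum_{i\le k}a_i^{2p-2}.
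\]
The first term equals $T_k^2$. The second vanishes if $a_k=0$. Otherwise it is at most $Rka_k^2\cdot a_k^{p-2}T_k\le RT_k^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:topk}]
For $p>2$ we have $\sum_{i\le k}a_i^{2p-2}\le T_k^{2-2/p}$. Also, by~\eqref{eq:promise} and H\"older's inequality,
\[
\|\bx\|_2^2\le(1+R)\sum_{i\le k}a_i^2\le(1+R)k^{1-2/p}T_k^{2/p}.
\]
Since $2^j=t_j/B$, Lemma~\ref{lem:level} now gives, for every $p>0$,
\[
V_k\lesssim\frac{\log n}{B}\,R\,k^{(1-2/p)_+}\,T_k^2 .
\]
Take $B=\lceil C\eps^{-2}Rk^{(1-2/p)_+}\log n\rceil$ and apply Lemma~\ref{lem:topk}.
\end{proof}

\begin{remark}
For $p>2$, \cite{LNW} assumes instead that $\sum_{i>k}a_i^p\le R'ka_k^p$, with $R'\ge1$. Then $\|\bx\|_2^2\le n^{1-2/p}(2R'T_k)^{2/p}$, and the same proof gives $O(\eps^{-2}R'^{2/p}n^{1-2/p}\log^5n)$ bits.
\end{remark}

\section{Sharp Logarithmic Factors for $p<2$}\label{sec:sharp}

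\begin{theorem}\label{thm:sharp}
Let $0<p<2$, $k\in[n]$ and $\eps\in(0,1)$, and let $\Lambda_p$ be as in~\eqref{eq:Lambda}. There is a linear sketch of $O(\eps^{-2}(n/k)\Lambda_p\log n)$ bits that, for every $\bx$, returns a $(1\pm\eps)$-approximation of $T_k$ with probability at least $9/10$.
\end{theorem}

We use the sketch of Kane, Nelson, and Woodruff~\cite{KNW}. For $0<p<2$ it approximates $F_p$ within $1\pm\eps$, with probability $0.99$, in $O(\eps^{-2}\log n)$ bits.

Pad $\bx$ with zeros so that $n$ is a power of two. Write $T=T_k$ and set
\[
r=n/k,\qquad q=\lceil\log r\rceil+2,\qquad\gamma_h=\min\{2^h,\sqrt{8q2^h}\},\qquad c_h=r\gamma_h^p2^{-h}.
\]
Let $H$ be the least $h\ge0$ such that $c_h\le1$ or $h=\log n$. We record that $\gamma_0=1$, $\sqrt2\le\gamma_{h+1}/\gamma_h\le2$, and $c_{h+1}\le2c_h$. We have $c_h=r2^{(p-1)h}$ while $2^h\le8q$, and afterwards $c_h$ decays geometrically. Therefore
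\begin{equation}\label{eq:ch}
H=O(q),\qquad\sum_{h\le H}c_h=O(r\Lambda_p).
\end{equation}

\begin{algorithm}[h]
\caption{Tree-Sketch($k,p,\eps$)}\label{alg:tree}
Assign the coordinates to the leaves of a complete binary tree by a random affine bijection of the field with $n$ elements. Draw $(2q+2)$-wise independent signs $g_i$. For a node $w$ let $Y_w=\sum_{i\in w}g_ix_i$. Store the following, where all samples are uniform and independent and $C$ is a large even constant.
\begin{enumerate}
\item The values of $\lceil Cr\rceil$ sampled coordinates.
\item The values of $m=\lceil Cr/\eps^2\rceil$ sampled coordinates.
\item For each $0\le h<H$, the values $Y$ at both children of $m_h=\lceil C(c_h+H)/\eps^2\rceil$ sampled nodes of height $h+1$.
\item The values $Y_w$ at $\lceil C/\eps^2\rceil$ sampled nodes of height $H$, and an $F_p$ sketch with accuracy $\eps/C$ of the vector of all $Y_w$ at height $H$.
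\end{enumerate}
\end{algorithm}

Let $\theta$ be the $(C/2)$-th largest magnitude in the first sample. In expectation, at least $C$ samples have rank at most $k$, and at most $(C+1)/4$ have rank below $\lceil k/4\rceil$. So with probability $0.99$ we have $a_k\le\theta\le a_{\lceil k/4\rceil}$, and hence
\begin{equation}\label{eq:theta}
\theta\ge a_k,\qquad k\theta^p\le4T .
\end{equation}
Fix such a $\theta$. Define $\theta_h=\gamma_h\theta$ and $\Phi_h(y)=(|y|^p-\theta_h^p)_+$. Then
\begin{equation}\label{eq:budget}
(n/2^h)\,\theta_h^p\le4c_hT .
\end{equation}
For a node $w$ of height $h+1$ with children $w',w''$, put
\[
D_w=\Phi_h(Y_{w'})+\Phi_h(Y_{w''})-\Phi_{h+1}(Y_w).
\]
Let $N(v)=|\{i:|x_i|>v\}|$, and let $\mathcal W_h$ be the set of nodes of height $h$. We have $T=\int_0^\infty\min\{k,N(v)\}\,d(v^p)$. The part of this integral above $\theta$ equals $\sum_i\Phi_0(x_i)$. Telescoping along the tree gives
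\begin{equation}\label{eq:split}
T=\int_0^\theta\min\{k,N(v)\}\,d(v^p)+\sum_{h<H}\ \sum_{w\in\mathcal W_{h+1}}D_w+\sum_{w\in\mathcal W_H}\Phi_H(Y_w).
\end{equation}
Items 2, 3 and 4 of the sketch estimate these three terms. The main work is to bound $\E D_w^2$.

Call $i$ \emph{heavy} if $|x_i|>\theta$. Heavy coordinates lie in the top $k$. Write $Y_w=P_w+Q_w$, where $P_w$ collects the heavy coordinates. For $w\in\mathcal W_h$ let
\[
\mu_w=\sum_{i\in w\text{ heavy}}|x_i|^p,\qquad\delta_w=\Phi_h(Y_w)-|P_w|^p .
\]
Thus $\sum_{w\in\mathcal W_h}\mu_w\le T$, and $(\E P_w^2)^{p/2}\le\mu_w$ when the expectation is over the signs. We will use the inequality
\begin{equation}\label{eq:cross}
\bigl||y+z|^p-|y|^p-|z|^p\bigr|\lesssim|yz|^{p/2}.
\end{equation}
To see it, scale so that $|z|\le|y|=1$. The left side is then $O(|z|+|z|^p)$.

\begin{lemma}\label{lem:delta}
There are numbers $u_0,\dots,u_H\ge0$ with $\sum_hu_h\lesssim T$ such that, for every $h\le H$,
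\[
\frac n{2^h}\sum_{w\in\mathcal W_h}\E\delta_w^2\lesssim c_hTu_h .
\]
\end{lemma}
\begin{proof}
If $\theta=0$ then every $\delta_w$ is zero, so assume $\theta>0$. Fix the bijection and a node $w\in\mathcal W_h$, and drop the subscript $w$. Let $c=\min\{p,2-p\}>0$ and $\omega(y)=\min\{|y|^{p+c},|y|^{p-c}\}$, with $\omega(0)=0$.

\emph{The case $|Q|\le\theta_h$.} We claim that $\delta^2\lesssim\theta_h^{2p}\omega(P/\theta_h)$. Scale so that $\theta_h=1$. If $|P|\le2$, then $0\le\Phi_h(P+Q)\le(1+|P|)^p-1\lesssim|P|$. So $\delta^2\lesssim|P|^{2\min\{1,p\}}=|P|^{p+c}\lesssim\omega(P)$. If $|P|>2$, then $|\delta|\lesssim1+|P|^{p-1}$, so $\delta^2\lesssim|P|^{2(p-1)_+}=|P|^{p-c}$. This proves the claim. The function $z\mapsto\omega(\sqrt z)$ is concave and vanishes at $0$, so it is subadditive. By Jensen's inequality,
\[
\theta_h^{2p}\,\E\omega(P/\theta_h)\le\theta_h^p\sum_{i\in w\text{ heavy}}|x_i|^p\psi_{i,h},\qquad\text{where }\psi_{i,h}=\min\Bigl\{\frac{|x_i|}{\theta_h},\frac{\theta_h}{|x_i|}\Bigr\}^c .
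\]

\emph{The case $|Q|>\theta_h$.} Since $|Q|\le2^h\theta$, this can occur only if $\gamma_h^2=8q2^h$. By~\eqref{eq:cross} and $q\ge2$,
\[
\delta^2\lesssim|Q|^{2p}+|P|^p|Q|^p\le\theta_h^p(\theta_h^p+|P|^p)(Q/\theta_h)^{2q}.
\]
Khintchine's inequality gives $\E Q^{2q}\le(2q\,2^h\theta^2)^q=4^{-q}\theta_h^{2q}$. By H\"older's inequality and $(2q+2)$-wise independence,
\[
\E|P|^pQ^{2q}\le(\E P^2Q^{2q})^{p/2}(\E Q^{2q})^{1-p/2}\le\mu\,\E Q^{2q}.
\]
So this case contributes $O(4^{-q}\theta_h^p(\theta_h^p+\mu))$ to $\E\delta^2$.

Sum over $w$ and use~\eqref{eq:budget}. The stated inequality follows with
\[
u_h=\sum_{i\text{ heavy}}|x_i|^p\psi_{i,h}+4^{-q}(1+c_h)T .
\]
The thresholds $\theta_h$ grow geometrically, so $\sum_h\psi_{i,h}=O(1)$ for each $i$. By~\eqref{eq:ch}, $\sum_h(1+c_h)\lesssim rq\le4^q$. Hence $\sum_hu_h\lesssim T$.
\end{proof}

\begin{lemma}\label{lem:D}
For $h<H$, we have $(n/2^{h+1})\sum_{w\in\mathcal W_{h+1}}\E D_w^2\lesssim c_hT(u_h+u_{h+1})+T^2$.
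\end{lemma}
\begin{proof}
By~\eqref{eq:cross}, $D_w^2\lesssim\delta_{w'}^2+\delta_{w''}^2+\delta_w^2+|P_{w'}P_{w''}|^p$. Lemma~\ref{lem:delta} handles the first three terms. Over the signs, $\E|P_{w'}P_{w''}|^p\le(\E P_{w'}^2P_{w''}^2)^{p/2}\le\mu_{w'}\mu_{w''}$. Two fixed coordinates are mapped to a uniform pair of distinct leaves. They therefore fall in sibling nodes of height $h$ with probability $2^h/(n-1)$. So $\E\sum_w\mu_{w'}\mu_{w''}\le2^hT^2/(n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We estimate each term of~\eqref{eq:split} within $\eps T/3$, with probability at least $0.97$.

For the first term, replace $N(v)$ by the rescaled count $\widehat N(v)$ from item 2. If $N(v)\le k$, then $\Var\widehat N(v)\le kn/m$. If $N(v)>k$, then $\widehat N(v)$ is at least the rescaled count of $k$ fixed coordinates, which has mean $k$ and variance at most $kn/m$. In both cases
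\[
\E\bigl|\min\{k,\widehat N(v)\}-\min\{k,N(v)\}\bigr|\le\sqrt{kn/m}.
\]
By~\eqref{eq:theta}, the expected error in the integral is at most $k\theta^p\sqrt{r/m}\le4\eps T/\sqrt C$.

For the second term, use the rescaled sample sums from item 3. Given the tree and the signs, they are independent and unbiased. By Lemma~\ref{lem:D}, the total mean squared error is at most a constant times
\[
\sum_{h<H}\frac{c_hT(u_h+u_{h+1})+T^2}{m_h}\lesssim\frac{\eps^2T^2}{C}.
\]

If $H=\log n$, the third term is known exactly. Otherwise $c_H\le1$, and we write
\[
\Phi_H(Y_w)=|Y_w|^p-\min\{|Y_w|,\theta_H\}^p .
\]
By~\eqref{eq:budget}, the sample in item 4 estimates the sum of the minima with standard deviation at most $4\eps T/\sqrt C$. Over the signs, $\E|Y_w|^p\le(\E Y_w^2)^{p/2}\le\mu_w+\theta_H^p$. So $\E\sum_w|Y_w|^p\le5T$, and with probability $0.98$ the $F_p$ sketch has error $O(\eps T/C)$.

For large $C$, Markov's inequality gives the three claims. Together with~\eqref{eq:theta}, they hold with probability at least $9/10$. By~\eqref{eq:ch} and $q^2=O(r)$, the sketch stores $O(\eps^{-2}r\Lambda_p)$ words, including the sampled indices and the seeds.
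\end{proof}

\begin{remark}
For $p=2$, take $H=0$ and run item 4 with $\eps/r$ in place of $\eps$, using the sketch of~\cite{AMS}. Since $n\theta^2\le4rT$ and $F_2\le rT$, this gives $O(\eps^{-2}r^2\log n)$ bits. By Theorem~\ref{thm:lb}, the complexity for $k=\Theta(n)$ is thus $\Theta(\min\{n,\eps^{-2}\}\log n)$ for all $0<p\le2$.
\end{remark}

\section{Estimation of the Trimmed-$k$ $F_p$ Moment}\label{sec:trim}

We use the error guarantee of~\cite{LNW}, which includes an additive term for the uncertainty in the cutoff.

\begin{theorem}\label{thm:trim}
Let $p>0$, $1\le k\le n/2$, $\eps\in(0,1)$ and $k'=\lceil(1-\eps)k\rceil$. There is a linear sketch of $O(\eps^{-2}(n/k)^{(1-2/p)_+}\log^5n)$ bits that, for every $\bx$, w.h.p.\ estimates $W_k$ with error at most $\eps(W_k+ka_{k'}^p)$.
\end{theorem}

Let $\eta=\eps/14$, and run Algorithm~\ref{alg:multi} with $B=\lceil C\eta^{-2}(n/k)^{(1-2/p)_+}\log n\rceil$. Define $g_\tau(v)=\min\{v,\tau\}^p$, $G(\tau)=\sum_ig_\tau(a_i)$ and $\widetilde G(\tau)=\widetilde F_{[n]}(g_\tau)$.

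\begin{lemma}\label{lem:cap}
W.h.p., $|\widetilde G(\tau)-G(\tau)|\le\eta(G(\tau)+k\tau^p)$ for all $\tau\in\{0,\dots,M\}$.
\end{lemma}
\begin{proof}
Let $b_i=\min\{a_i,\tau\}$ and $G=G(\tau)$. Level $j$ contributes at most $U_j/B$ to the quantity $V$ of Lemma~\ref{lem:var}, where $U_j=t_j\sum_i(b_i^p-(b_i-\sigma_j)_+^p)^2$.

If $a_{t_j}\ge\tau$, then $t_j\tau^p\le G$, so $U_j\le t_j\tau^pG\le G^2$. Otherwise $\|\bx_{-t_j}\|_2=\|b_{-t_j}\|_2$, and we apply Lemma~\ref{lem:level} to the vector $b$, with $n$ in place of $k$. For $p\le2$ it gives $U_j\lesssim G^2$. For $p>2$ it gives
\[
U_j\lesssim n^{1-2/p}G^{2/p}\cdot\tau^{p-2}G=(n/k)^{1-2/p}G^{1+2/p}(k\tau^p)^{1-2/p}\le(n/k)^{1-2/p}(G+k\tau^p)^2 .
\]
Sum over $j$ and take a union bound over $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trim}]
For real $s>0$ let $\Res(s)=\int_s^\infty a_{\lceil y\rceil}^p\,dy$. Then $W_k=\Res(k)-\Res(n-k)$. Moreover $\Res(s)=\max_\tau(G(\tau)-s\tau^p)$, with the maximum attained at the integer $\tau=a_{\lceil s\rceil}$. Define
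\[
\widehat\Res(s)=\max_{\tau\in\{0,\dots,M\}}\bigl(\widetilde G(\tau)-s\tau^p\bigr),
\]
and output $\widehat\Res(k)-\widehat\Res(n-k)$.

Let $s\in\{k,n-k\}$. Since $s\ge k$, Lemma~\ref{lem:cap} gives
\[
(1-\eta)\Res\Bigl(\frac{1+\eta}{1-\eta}\,s\Bigr)\le\widehat\Res(s)\le(1+\eta)\Res\Bigl(\frac{1-\eta}{1+\eta}\,s\Bigr).
\]
So the error is at most $\eta\Res(s)+3\eta s\,a_{s'}^p$, where $s'=\lceil(1-2\eta)s\rceil$. Put $Z=W_k+ka_{k'}^p$. Each of the bottom $k$ magnitudes is at most $a_{k'}$, so $\Res(s)\le Z$. Since $k'\le s'\le n-k$,
\[
s\,a_{s'}^p\le2s'a_{s'}^p\le2\sum_{i\le s'}\min\{a_i,a_{k'}\}^p\le2Z .
\]
Each of the two estimates thus has error at most $7\eta Z=\eps Z/2$.
\end{proof}

\section{Application to Symmetric Norms}\label{sec:norm}

\begin{theorem}\label{thm:norm}
From Algorithm~\ref{alg:multi} one can compute a vector $\hat a\in\R^n$ with the following property. W.h.p., $|\ell(\hat a)-\ell(\bx)|\le\eps\,\ell(\bx)$ simultaneously for all symmetric norms $\ell$ and all $\eps\in(0,1)$ with $B\ge C\,\Gamma_\eps(\ell)\log^4n$. In particular, $O(\Gamma_\eps(\ell)\log^8n)$ bits suffice for a given norm.
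\end{theorem}

Each coordinate of $\hat a$ can be computed on demand from the sketch. As in~\cite{BBCKY}, we assume that $\ell$ can be evaluated from such access.

We use Ky Fan's dominance theorem~\cite[Chapter IV]{Bhatia}. If for every $k$ the sum of the $k$ largest magnitudes of $y$ is at most that of $z$, then $\ell(y)\le\ell(z)$. It implies that $\ell$ is monotone in the magnitudes, that $a_u\varphi(u)\le\ell(\bx)$, and that $m/\varphi(m)$ is nondecreasing.

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Take $p=1$. By~\eqref{eq:est}, $\widehat T_k$ is a minimum of nondecreasing affine functions of $k$. Also $\widehat T_0=0$ on the event of Lemma~\ref{lem:prec}, by taking $\tau=M$. So $\hat a_k=\widehat T_k-\widehat T_{k-1}$ is nonnegative and nonincreasing.

We have $\sum_{i\le k}\min\{a_i,\sigma_j\}^2\le2\min\{k,t_j\}\sigma_j^2$. Lemma~\ref{lem:topk} therefore gives, w.h.p.\ for all $k$,
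\[
|\widehat T_k-T_k|\le E_k:=4\Bigl(\frac2B\sum_{j<J}\min\{k,t_j\}\,\|\bx_{-t_j}\|_2^2\Bigr)^{1/2}.
\]
The rest of the argument is deterministic. The sequence $E_k$ is concave and nondecreasing, with $E_0=0$. So $e_k=E_k-E_{k-1}$ is nonnegative and nonincreasing, and $e_k\le E_k/k$. Dominance gives $\ell(\hat a)\le\ell(a+e)$ and $\ell(a)\le\ell(\hat a+e)$. Splitting $e$ into dyadic blocks, we get
\begin{equation}\label{eq:e}
|\ell(\hat a)-\ell(\bx)|\le\ell(e)\le(1+\log n)\max_k\frac{\varphi(k)E_k}{k}.
\end{equation}

Write $\Gamma=\Gamma_\eps(\ell)$. Fix $k$ and $j$, and let $m=\min\{k,t_j\}$. Every $u\in(t_j,n]$ satisfies $u>B\ge\Gamma$ and $u\ge m$. So the second entry of the minimum in~\eqref{eq:Gamma} is at most $\Gamma$, which means
\[
\varphi(u)^{-2}\le\frac{\eps^2\Gamma m}{u\,\varphi(m)^2}.
\]
Using $a_u\le\ell(\bx)/\varphi(u)$ and summing over $u$,
\[
m\|\bx_{-t_j}\|_2^2\le\eps^2\ell(\bx)^2\,\Gamma\ln n\cdot\frac{m^2}{\varphi(m)^2}\le\eps^2\ell(\bx)^2\,\Gamma\ln n\cdot\frac{k^2}{\varphi(k)^2}.
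\]
Hence $\varphi(k)E_k/k=O(\eps\,\ell(\bx)\sqrt{\Gamma/B}\,\log n)$. Substituting in~\eqref{eq:e} finishes the proof.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

\begin{theorem}\label{thm:lb}
Let $\eps\le\eps_0$, where $\eps_0>0$ depends only on $p$ and is absolute in (d). A one-pass turnstile algorithm that succeeds with probability $2/3$ needs the following numbers of bits.
\begin{enumerate}
\item[(a)] To approximate $T_k$ within $1\pm\eps$ under~\eqref{eq:promise}, for $p>0$ and $1\le R\le n/k$: $\ \Omega(\min\{n,\eps^{-2}R\}\log n)$.
\item[(b)] For the same task with $p>2$: $\ \Omega(\min\{n,\eps^{-2}Rk^{1-2/p}\})$.
\item[(c)] To meet the guarantee of Theorem~\ref{thm:trim}, for $k\le n/3$: $\ \Omega(\min\{n,\eps^{-2}(n/k)^{(1-2/p)_+}\}\log n)$.
\item[(d)] To approximate a symmetric norm $\ell$ within $1\pm\eps$: $\ \Omega(\Gamma_\eps(\ell))$.
\end{enumerate}
\end{theorem}

We may assume $\eps\ge\eps_0/\sqrt n$, because at that value each minimum, and $\Gamma_\eps(\ell)$, already equals $n$.

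\subsection{A hidden-bias game}

There are $t$ players, $D=\lceil\log n\rceil$ scales, and $Nb$ coordinates split into $N$ blocks of size $b$. Let $0<\rho\le1/2$. A block $I$, a scale $d\in[D]$ and signs $s\in\{\pm1\}^I$ are chosen uniformly.

Player $j$ holds $y^{j,1},\dots,y^{j,D}\in\{\pm1\}^{Nb}$. Given $(I,d,s)$, all entries are independent. Under the distribution $\mathbb P_\pm$, the entry $y_i^{j,d}$ has mean $\pm\rho s_i$ for each $i\in I$ and each $j$. All other entries are uniform.

Player $j$ sends an $S$-bit message $\Pi_j$, computed from its input and $\Pi_{j-1}$. The referee sees $\Pi_t$, the triple $(I,d,s)$, and the vectors $y^{j,>d}=(y^{j,d'})_{d'>d}$ for all $j$. It must tell $\mathbb P_+$ from $\mathbb P_-$.

\begin{lemma}\label{lem:game}
If the referee is correct with probability at least $5/8$ under each distribution, then $S\ge ND/(32\rho^2t)$. This holds even with public randomness.
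\end{lemma}
\begin{proof}
Let $\mathsf T_\rho$ be the noise operator on the uniform cube $\{\pm1\}^b$. Borell's reverse hypercontractive inequality (\cite{Borell}; see also~\cite{MORSS}), with exponents $0$ and $1-\rho^2$, states that every $f\ge0$ satisfies
\[
\E\ln\mathsf T_\rho f\ge\frac1{1-\rho^2}\ln\E f^{1-\rho^2}.
\]
If $\E f=1$, Jensen's inequality for the measure with density $f$ gives $\ln\E f^{1-\rho^2}\ge-\rho^2\E[f\ln f]$. So
\begin{equation}\label{eq:rhc}
\E[-\ln\mathsf T_\rho f]\le\tfrac43\rho^2\,\E[f\ln f].
\end{equation}

Fix the public randomness. Let $\mathbb P_0$ be the distribution in which all entries are uniform. We bound the divergence $\mathrm{KL}(\mathbb P_0\|\mathbb P_\pm)$, in nats, of the referee's side information together with all the messages. The side information has the same law under both distributions. By the chain rule, the divergence is a sum over $j$ of conditional divergences of $\Pi_j$, each averaged under $\mathbb P_0$. Under $\mathbb P_0$, the triple $(I,d,s)$ is independent of all inputs and messages.

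Fix $j$, $I$, $d$, $\Pi_{j-1}$ and $y^{j,>d}$. Let $f_\pi$ be the density, under $\mathbb P_0$, of $y_I^{j,d}$ given $\Pi_j=\pi$. With this conditioning,
\[
\mathbb P_\pm(\Pi_j=\pi\mid s)=\mathbb P_0(\Pi_j=\pi)\cdot(\mathsf T_\rho f_\pi)(\pm s).
\]
Average over $s$ and apply~\eqref{eq:rhc}. The $j$-th term of the chain rule is then at most
\[
\frac{4\rho^2}{3ND}\sum_{I,d}\mathsf I\bigl(\Pi_j;\,y_I^{j,d}\mid\Pi_{j-1},y^{j,>d}\bigr),
\]
where $\mathsf I$ is mutual information under $\mathbb P_0$. The blocks are independent given the conditioning. So the sum is at most $\sum_d\mathsf I(\Pi_j;y^{j,d}\mid\Pi_{j-1},y^{j,>d})\le S\ln2$.

Hence $\mathrm{KL}(\mathbb P_0\|\mathbb P_\pm)\le\rho^2tS/(ND)$. By Pinsker's inequality and the triangle inequality, the referee's views under $\mathbb P_+$ and $\mathbb P_-$ are at total variation distance at most $\sqrt{2\rho^2tS/(ND)}$. This remains true after averaging over the public randomness. The distance must be at least $1/4$.
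\end{proof}

\subsection{From the game to a stream}

Let $K$ be a large constant, and let $\eps_0=1/(12K)$. Given a parameter $\alpha\ge6$, choose an integer $t$ with
\[
(2K\eps\alpha)^2\le t\le\alpha^2/9 .
\]
Unless stated otherwise we take $t=\lceil(2K\eps\alpha)^2\rceil$, which is in this range. Set $\rho=K\eps\alpha/\sqrt t\le1/2$ and $A=\lceil\alpha\sqrt t\rceil$. Then $A\ge3t$ and $K\eps A/2\le\rho t\le A/12$.

Player $j$ feeds $\sum_{d'}4^{d'}y^{j,d'}$ to the streaming algorithm and passes on its memory. The referee deletes all scales above $d$ and adds $4^dAs$ on $I$. It may also set coordinates outside the blocks to known \emph{padding} values. Our statistics are homogeneous and ignore signs. We may therefore divide by $4^d$ and assume that $s$ is all ones. On the blocks, the final vector is
\[
z=Z+A\one_I,\qquad Z=\sum_{j\le t}\sum_{d'\le d}4^{d'-d}y^{j,d'} .
\]
The $Z_i$ are independent and satisfy $|Z_i|\le4t/3<A/2$. After centering they are subgaussian with variance parameter at most $2t$. For $i\in I$ they have mean $\pm\rho t$. For $i\notin I$ they have mean zero and the same law under both distributions. In all our applications $\alpha\le\poly(n)$, so the stream has polynomial length.

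There is a monotone coupling of the two distributions. Starting from $\mathbb P_-$, flip each entry $y_i^{j,d}=-1$ with $i\in I$ to $+1$, independently with probability $2\rho/(1+\rho)$. The result has law $\mathbb P_+$.

\begin{lemma}\label{lem:red}
Suppose a statistic $X=X(z)$ and a number $U>0$ satisfy the following for each $(I,d,s)$, with implied constants independent of $K$.
\begin{enumerate}
\item[(i)] $\E_+X-\E_-X\gtrsim K\eps U$.
\item[(ii)] $X$ has standard deviation $O(\eps U)$ under both distributions.
\item[(iii)] With probability at least $0.96$ under both distributions, the input is legal and every correct answer, minus a known constant, is within $O(\eps U)$ of $X$.
\end{enumerate}
If $K$ is large enough, then the algorithm uses $\Omega(N\log n/(\eps\alpha)^2)$ bits.

Moreover, if $\eps\alpha\sqrt b\ge1$, then $\Sigma=\sum_{i\in I}z_i^p$ satisfies (i) and (ii) with $U=bA^p$.
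\end{lemma}
\begin{proof}
The referee compares the answer with the midpoint of the two means. By Chebyshev's inequality, it is correct with probability at least $0.95\cdot\frac23>\frac58$. Apply Lemma~\ref{lem:game}, with $\rho^2t=(K\eps\alpha)^2$.

For $i\in I$ we have $z_i\in[A/2,3A/2]$, where $v^p$ has derivative $\Theta(A^{p-1})$. The coupling gives $\E_+\Sigma-\E_-\Sigma\gtrsim b\rho tA^{p-1}\gtrsim K\eps bA^p$. The standard deviation is $O(A^{p-1}\sqrt{bt})=O(A^p\sqrt b/\alpha)=O(\eps bA^p)$.
\end{proof}

\subsection{Hardness of the top-$k$ moment}

\begin{proof}[Proof of Theorem~\ref{thm:lb}(a)]
Take
\[
b=k,\qquad\alpha=\max\Bigl\{6,\frac1{\eps\sqrt k}\Bigr\},\qquad N=\min\Bigl\{\Bigl\lfloor\frac nk\Bigr\rfloor,\Bigl\lceil\frac{R\alpha^2}{8t}\Bigr\rceil\Bigr\}.
\]
Since $\eps\alpha\le1$, the number $t$ is bounded by a constant. The top $k$ coordinates form the block $I$, so $T_k=\Sigma=O(kA^p)$. The promise holds, because
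\[
\|z_{-k}\|_2^2\le2t^2k(N-1)\le Rk\alpha^2t/4\le Rk(A/2)^2 .
\]
Lemma~\ref{lem:red} gives $\Omega(N\log n/(\eps\alpha)^2)$ bits. Finally, $N/(\eps\alpha)^2\gtrsim\min\{n,\eps^{-2}n/k,\eps^{-2}R\}$, and $R\le n/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}(b)]
If $k>n/2$, the promise holds for every vector. We then apply part (d), proved below, to the norm $T_k^{1/p}$. Taking $m=1$ and $u=n$ in~\eqref{eq:Gamma} gives $\min\{n,\eps^{-2}n/k^{2/p}\}$, and $n/k^{2/p}\ge Rk^{1-2/p}$.

For $k\le n/2$, let $C$ be a large constant and take
\[
b=1,\qquad\alpha=\max\{Ck^{1/p}\sqrt{\log n},\ 1/\eps\},\qquad N=\min\{n-k,\ \lceil Rk^{1-2/p}\alpha^2/3200\rceil\}.
\]
Pad with $k-1$ coordinates equal to $\lambda=\lfloor A/(2k^{1/p})\rfloor\ge\alpha\sqrt t/(4k^{1/p})$. By Hoeffding's and Markov's inequalities, with probability at least $0.98$ we have $|Z_i|\le\lambda$ for all $i\notin I$, and
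\[
\sum_{i\notin I}Z_i^2\le200t(N-1)\le Rk\lambda^2 .
\]
In that case the promise holds and $T_k=\Sigma+(k-1)\lambda^p=O(A^p)$. Lemma~\ref{lem:red} gives a lower bound of order
\[
\frac{N\log n}{(\eps\alpha)^2}\gtrsim\min\Bigl\{n,\ \frac{n}{\eps^2k^{2/p}},\ \frac{Rk^{1-2/p}}{\eps^2}\Bigr\},
\]
and the middle term is at least the last.
\end{proof}

\subsection{Hardness of the trimmed-$k$ moment}

\begin{proof}[Proof of Theorem~\ref{thm:lb}(c)]
We will have $b\ge k$ and $Nb\le n-2k$. Pad with $k$ coordinates equal to $2A$, and leave the remaining ones at zero. Then $W_k=X:=\Sigma+\Xi$, where $\Xi=\sum_{i\notin I}|Z_i|^p$. The allowed error is $\eps(X+k(2A)^p)$. We apply Lemma~\ref{lem:red} with $U=bA^p$.

For $p\le2$, take $N=1$, $b=n-2k$ and $\alpha=\max\{6,1/(\eps\sqrt b)\}$. Then $\Xi=0$, and the bound is $\Omega(\min\{b,\eps^{-2}\}\log n)$.

For $p>2$, take $b=k$, $N=\lfloor n/k\rfloor-2\gtrsim n/k$ and $\alpha=\max\{6,N^{1/p},1/(\eps\sqrt k)\}$. The variable $\Xi$ has the same law under both distributions. Its mean is $O(Nkt^{p/2})=O(kA^p)$. Its standard deviation is
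\[
O(\sqrt{Nk}\,t^{p/2})=O(\sqrt k\,A^p\alpha^{-p/2})=O(\sqrt k\,A^p/\alpha)=O(\eps kA^p).
\]
So (i)--(iii) hold, the last by Markov's inequality. The bound is $\Omega(\min\{Nk,\eps^{-2}N^{1-2/p}\}\log n)$.
\end{proof}

\subsection{Hardness of symmetric norms}

\begin{proof}[Proof of Theorem~\ref{thm:lb}(d)]
Let $u$ attain the maximum in~\eqref{eq:Gamma}. Let $b$ maximize $\varphi(m)/\sqrt m$ over $m\le u$, so that the pair $(b,u)$ attains that maximum. For large absolute constants $C_0\ll C_1$, take
\[
N=\lfloor u/b\rfloor,\qquad\alpha=C_1\sqrt{\log n}\,\max\Bigl\{\frac{\varphi(u)}{\varphi(b)},\frac1{\eps\sqrt b}\Bigr\},\qquad t=\bigl\lceil\max\{(2K\eps\alpha)^2,\ C_0\log n\}\bigr\rceil .
\]
Then $t\le\alpha^2/9$, as required. We verify the conditions of Lemma~\ref{lem:red} for $X=\ell(z)$ and $U=A\varphi(b)$.

By Hoeffding's inequality, with probability at least $0.995$ under either distribution,
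\begin{equation}\label{eq:noise}
\ell(Z)\le O(\sqrt{t\log n})\,\varphi(u)+\rho t\,\varphi(b)\le U/4 .
\end{equation}
In that case $X\le5U/4$, which gives (iii).

Let $w\in\R^{Nb}$ be a subgradient of $\ell$ at $z$. That is, $\langle w,z\rangle=\ell(z)$ and $\langle w,y\rangle\le\ell(y)$ for all $y$. For $i\in I$ we have $z_i>0$, so sign invariance forces $w_i\ge0$. When~\eqref{eq:noise} holds,
\[
A\sum_{i\in I}w_i=\ell(z)-\langle w,Z\rangle\ge U-2\ell(Z)\ge U/2 .
\]
Draw $z$ from $\mathbb P_-$, and let $z^+$ be its image under the coupling. Then $\ell(z^+)-\ell(z)\ge\langle w,z^+-z\rangle\ge0$. With probability at least $0.99$, inequality~\eqref{eq:noise} holds and every $i\in I$ has at least $t/4$ players with $y_i^{j,d}=-1$. Given such inputs, each coordinate in $I$ increases by at least $\rho t/2$ in expectation. Hence
\[
\E_+X-\E_-X\ge0.99\cdot\frac{\rho t}2\cdot\frac{\varphi(b)}2\gtrsim K\eps U,
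\]
which is (i).

The $m$ largest magnitudes of $w$ sum to at most $\varphi(m)$. So the $m$-th largest is at most $\varphi(m)/m\le\varphi(b)/\sqrt{bm}$, and $\|w\|_2^2\le(1+\ln n)\varphi(b)^2/b$. Resampling one entry $y_i^{j,d'}$ with $d'\le d$ decreases $X$ by at most $2\cdot4^{d'-d}|w_i|$. The Efron--Stein inequality~\cite[Theorem 3.1]{BLM} bounds the variance by the expected sum of the squared decreases. Thus $\Var X\le5t\,\E\|w\|_2^2$, and the standard deviation of $X$ is
\[
O\Bigl(\frac{\varphi(b)\sqrt{t\log n}}{\sqrt b}\Bigr)=O\Bigl(\frac{U\sqrt{\log n}}{\alpha\sqrt b}\Bigr)=O(\eps U).
\]
This is (ii). Lemma~\ref{lem:red} now gives a lower bound of order
\[
\frac{N\log n}{(\eps\alpha)^2}\gtrsim\frac ub\,\min\Bigl\{\frac{\varphi(b)^2}{\eps^2\varphi(u)^2},\ b\Bigr\}=\Gamma_\eps(\ell).\qedhere
\]
\end{proof}

\end{document}
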